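# Short Proofs of Identifiability for Restricted Latent Class Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a restricted latent class model, a design matrix records which latent classes attain the highest response probability on each item. Gu and Xu stated two general theorems that deduce identifiability from this matrix. We give a one-page proof of the theorem that covers all such models, under weaker hypotheses. It rests on one expectation identity and needs neither Kruskal's theorem nor an induction over classes. The other theorem, on partial identifiability of two-parameter models, turns out to be false as stated, and we give counterexamples. We prove its main conclusion by a short new argument whenever some class is capable of every item, which includes the saturated DINA and DINO models.

## 1. Introduction and Motivation

Restricted latent class models explain binary responses through a discrete latent variable whose effect on each response is partly prescribed. They arise in several fields.

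1. *Educational assessment.* Classes are skill profiles, and each question calls for specified skills [9].
2. *Psychiatric evaluation.* Classes are combinations of disorders, and each symptom points to some of them [14].
3. *Disease etiology.* Classes describe the pathogens present, and each assay targets some of them [15].

In each case the parameters can be interpreted only if the response distribution determines them. One approach to this question applies Kruskal's theorem [10] to three blocks of items [1, 3, 5, 11]. It needs every block to distinguish every pair of classes. Another approach, due to Xu and Zhang [17] and Xu [16], multiplies shifted responses so that selected classes drop out of an expectation.

Gu and Xu [8] extended the second approach to arbitrary latent class spaces. We write GX3.1, GX4.1, and so on for the statements in the arXiv text of their paper. Their two general results are Theorem GX4.1, which applies to every restricted latent class model, and Theorem GX3.1, which concerns two-parameter models. Related work treats the DINA model with a complete $Q$-matrix [6], an unknown set of classes [7], and an unknown $Q$-matrix [12]. We know of no shorter proof of either general result than those in [8].

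This paper does two things.

- It proves Theorem GX4.1 at full strength, with one hypothesis removed. The proof links the classes of two competing parameter sets and shows directly that each class is linked only to itself.
- It shows that Theorem GX3.1 cannot be proved as stated, because both of its assertions fail. We prove its partial identifiability assertion with one added hypothesis and a weaker repeated measurement condition.

Section 2 sets up the model and reviews the earlier proof. Sections 3 and 4 state the results for two-parameter and multi-parameter models. Section 5 gives an extension and Section 6 concludes. The proofs are in the Supplementary Material below and use no outside results. The proof of Theorem GX4.1 is Section B, which needs only the notation of Sections 2 and 4.

## 2. Model Setup, Examples and Identifiability Issues

Let $\mathcal S=\{1,\dots,J\}$ be the set of items and $\mathcal A$ a finite set of classes. A subject belongs to class $\alpha$ with probability $p_\alpha>0$. Given $\alpha$, the responses $R_1,\dots,R_J$ are independent Bernoulli variables with means $\theta_{j,\alpha}$. Write $\Theta=(\theta_{j,\alpha})$ and $p=(p_\alpha)$.

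Each item has a known nonempty set $\mathcal C_j\subseteq\mathcal A$ of *capable* classes and an unknown top level $\theta_j^+$, with

$$
\theta_{j,\alpha}=\theta_j^+\quad(\alpha\in\mathcal C_j),\qquad \theta_{j,\alpha}<\theta_j^+\quad(\alpha\notin\mathcal C_j).\tag{2.1}
$$

The design is encoded by the matrix $\Gamma_{j,\alpha}=I(\alpha\in\mathcal C_j)$. For $S\subseteq\mathcal S$, let $\Gamma^S$ be the submatrix with rows in $S$. Put $\mathcal C_S=\bigcap_{j\in S}\mathcal C_j$, with $\mathcal C_\varnothing=\mathcal A$. A matrix is *separable* if its columns are distinct.

The setup of [8] also assumes a class that has the lowest response probability on every item. Our proofs do not need such a class, and all our counterexamples have one.

### 2.1. Restricted Latent Class Models in Cognitive Diagnosis

**Example 2.1.** Classes are attribute profiles in $\{0,1\}^K$, and row $j$ of a binary matrix $Q$ lists the attributes that item $j$ requires. The class space is *saturated* if it is all of $\{0,1\}^K$. In the DINA model [9], $\mathcal C_j$ consists of the profiles with all the required attributes. In the DINO model [14], it consists of those with at least one. Both models have two response levels per item. The GDINA model [4] allows several levels outside $\mathcal C_j$.

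### 2.2. Concept of Identifiability and Issues with Existing Proofs

A parameter is *identifiable* if it takes the same value under any two parameter sets $(\Theta,p)$ and $(\bar\Theta,\bar p)$ that satisfy (2.1) and give the same response distribution. The model is *strictly identifiable* if $(\Theta,p)$ is identifiable.

Fix two such parameter sets. Let $E_\alpha$ and $\bar E_\alpha$ be their conditional expectations given class $\alpha$. For every function $F$ of the responses,

$$
\mathbb E F=\sum_\alpha p_\alpha E_\alpha F=\sum_\alpha\bar p_\alpha\bar E_\alpha F.\tag{2.2}
$$

Both conditional expectations factor over functions of disjoint sets of items.

The proof of Theorem GX4.1 in [8] starts from a matrix of marginal probabilities, a shift transformation and a rank lemma. It adds two technical lemmas and then recovers the parameters in three stages, the last by induction over classes.

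We keep two of its ingredients: the triangular argument behind the rank lemma, and the pairing of dual vectors from the two parameter sets in the technical lemmas. That pairing is related to simultaneous diagonalization of three-way arrays [13]. Our contribution is to show at once that the pairing is the identity, which makes the three stages unnecessary.

## 3. Identifiability Results for Two-Parameter Models

In a two-parameter model, $\mathcal C_j\ne\mathcal A$ and all classes outside $\mathcal C_j$ share one level $\theta_j^-<\theta_j^+$. Classes with equal columns in $\Gamma$ cannot be told apart, so we let $\nu_z$ be the total proportion of classes with column $z$. The model is *$p$-partially identifiable* if $(\theta^+,\theta^-,\nu)$ is identifiable.

### 3.1. Strict and Partial Identifiability

We recall the definitions of [8]. Item $h$ is *non-basis* if $\mathcal C_h\subseteq\mathcal C_k$ for some $k\ne h$. An item $h\notin S$ is *$S$-differentiable* if there are $S^+,S^-\subseteq S$ with

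$$
\mathcal C_{S^+}\subsetneq\mathcal C_{S^-},\qquad \mathcal C_{S^-}\setminus\mathcal C_{S^+}\subseteq\mathcal A\setminus\mathcal C_h .
$$

- **(C1)** For each $j$ there are disjoint $S_j^1,S_j^2\subseteq\mathcal S\setminus\{j\}$ with $\mathcal C_{S_j^1}\subseteq\mathcal C_j$ and $\mathcal C_{S_j^2}\subseteq\mathcal C_j$.
- **(C2)** Starting with the set $S$ of non-basis items and repeatedly adding $S$-differentiable items, one reaches $\mathcal S$.

Theorem GX3.1 asserts that (C1) identifies $\theta^+$ and the non-basis entries of $\theta^-$. It also asserts that (C1) and (C2) give $p$-partial identifiability. Both assertions fail in the next example.

**Example 3.1.** Take four classes $\alpha_0,\dots,\alpha_3$ and seven items, with

$$
\mathcal C_1=\mathcal C_2=\mathcal C_3=\{\alpha_1\},\qquad \mathcal C_4=\mathcal C_5=\mathcal C_6=\{\alpha_2\},\qquad \mathcal C_7=\{\alpha_3\}.
$$

Items 1–6 are non-basis and satisfy (C1) through their copies. Item 7 satisfies (C1) with $\{1,4\}$ and $\{2,5\}$, and it is differentiable with $S^-=\{1\}$ and $S^+=\{1,4\}$.

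Classes $\alpha_0$ and $\alpha_3$ differ only on item 7. The distribution therefore depends on $(p_{\alpha_0},p_{\alpha_3},\theta_7^+)$ only through $p_{\alpha_0}+p_{\alpha_3}$ and $p_{\alpha_3}(\theta_7^+-\theta_7^-)$. Hence $\theta_7^+$ is not identifiable.

This example uses empty sets $\mathcal C_S$, but excluding them does not repair the theorem.

**Proposition 3.1.**

(a) There is a two-parameter model satisfying (C1) and (C2), with $\mathcal C_{S_j^1}\cap\mathcal C_{S_j^2}\neq\varnothing$ for every $j$, in which $\theta^+$ is not identifiable.

(b) There is a saturated DINA model satisfying (C1) in which $\theta^+$ is not identifiable.

**Remark 3.1.** The first step of the proof in [8] divides by the mean of

$$
\prod_{i\in S_j^1}(R_i-\theta_i^-)\prod_{i\in S_j^2}(R_i-\bar\theta_i^-).
$$

The formula used there for this mean presumes that the two parameter sets already have the same lower levels. In our examples the mean is zero.

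We avoid this difficulty by identifying $\theta^-$ before $\theta^+$. Consider the following conditions.

- **(C0)** Some class is capable of every item, that is, $\mathcal C_{\mathcal S}\neq\varnothing$.
- **(C1′)** Every column of $\Gamma$ that contains a zero contains at least three.

Condition (C1) implies (C1′), since a class outside $\mathcal C_j$ also has a zero in each of $S_j^1$ and $S_j^2$.

**Theorem 3.1.** *In a two-parameter model satisfying (C0) and (C1′), $\theta_h^-$ is identifiable for every non-basis item $h$. If (C2) also holds, the model is $p$-partially identifiable.*

By Proposition 3.1(a), condition (C0) cannot simply be dropped. By part (b), the assertion that (C1) alone identifies $\theta^+$ is false even under (C0).

### 3.2. Results for $Q$-Restricted Latent Class Models

**Corollary 3.1.** *Suppose that $Q$ has no zero row, every attribute is required by at least three items, and the saturated DINA matrix $\Gamma$ satisfies (C2). Then the saturated DINA and DINO models are $p$-partially identifiable.*

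Thus Corollary GX3.1, the $Q$-matrix form of Theorem GX3.1, is correct. Its requirement of two disjoint covering sets for each item can be replaced by a count of three items per attribute.

## 4. Identifiability Results for Multi-Parameter Models

We now assume only (2.1). Write $\alpha\preceq_S\beta$ if $\Gamma_{j,\alpha}\le\Gamma_{j,\beta}$ for all $j\in S$. This is a partial order when $\Gamma^S$ is separable. Given disjoint item sets $S_1$ and $S_2$, put $S_3=\mathcal S\setminus(S_1\cup S_2)$.

Theorem GX4.1 states that the model is strictly identifiable if there are such sets with the following properties.

- **(C3)** $\Gamma^{S_1}$ and $\Gamma^{S_2}$ are separable, and the orders $\preceq_{S_1}$ and $\preceq_{S_2}$ coincide.
- **(C4)** Distinct classes that are comparable in this order have different columns in $\Gamma^{S_3}$.

Our main result contains this statement and does not require the two orders to coincide.

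**Theorem 4.1.** *Suppose that there are disjoint item sets $S_1$ and $S_2$ such that*

- **(C3′)** *$\Gamma^{S_1}$ and $\Gamma^{S_2}$ are separable;*
- **(C4′)** *if $\alpha\preceq_{S_1}\beta$ and these classes have the same column in $\Gamma^{S_3}$, then $\alpha=\beta$.*

*Then $(\Theta,p)$ is strictly identifiable.*

**Example 4.1.** For four classes, let

$$
\Gamma^{S_1}=\begin{pmatrix}0&1&0&0\\0&0&1&0\\0&0&0&1\end{pmatrix},\quad
\Gamma^{S_2}=\begin{pmatrix}0&1&1&1\\0&0&1&1\\0&0&0&1\end{pmatrix},\quad
\Gamma^{S_3}=\begin{pmatrix}0&1&1&1\end{pmatrix}.
$$

Theorem 4.1 applies, although the first two blocks induce different orders. Kruskal's condition fails for these blocks, because the third does not distinguish the last three classes.

## 5. Extension to a Less Informative Third Block

When the two orders do coincide, (C4) is needed only at a few classes.

**Proposition 5.1.** *Assume (C3). Suppose that for each $j\in S_1\cup S_2$ there is an $\alpha\in\mathcal C_j$ whose column in $\Gamma^{S_3}$ differs from that of every class strictly below $\alpha$. Then $(\Theta,p)$ is strictly identifiable.*

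Proposition GX4.1 is the case in which $\alpha$ is chosen to have no class strictly below it other than the least capable one.

## 6. Discussion

Both main proofs evaluate (2.2) on a statistic that has mean zero under one parameter set and reduces to a single product under the other. This gives Theorem GX4.1 in full, and it gives the partial identifiability assertion of Theorem GX3.1 under (C0).

We do not have a necessary and sufficient condition for two-parameter models without (C0). We also have not examined the generic identifiability results of [8].

## Supplementary Material

### Section A: Proof of Main Results in Section 3

For $T\subseteq\mathcal S$, put $X_T=\prod_{i\in T}(R_i-\theta_i^-)$. Then $E_\alpha X_T$ is positive for $\alpha\in\mathcal C_T$ and zero otherwise. By (C0) and (C1′),

$$
\mathcal C_T=\mathcal C_{\mathcal S}\ne\varnothing\quad\text{whenever $T$ omits at most two items.}\tag{A.1}
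$$

**Lemma A.1.** *Assume (C0) and (C1′). Let $h\ne k$ and $S\subseteq\mathcal S\setminus\{h,k\}$ satisfy*

$$
\varnothing\ne\mathcal C_S\setminus\mathcal C_k\subseteq\mathcal A\setminus\mathcal C_h .
$$

*If $\theta_i^-=\bar\theta_i^-$ for all $i\in S$, then $\theta_h^-=\bar\theta_h^-$.*

*Proof.* By symmetry, assume $\bar\theta_h^-\le\theta_h^-$. Put $Y=(R_h-\bar\theta_h^-)(\bar\theta_k^+-R_k)$, and let $S\subseteq T\subseteq\mathcal S\setminus\{h,k\}$. The mean $\bar E_\alpha(X_TY)$ has a zero factor unless $\alpha\in(\mathcal C_S\cap\mathcal C_h)\setminus\mathcal C_k$. That set is empty, so $\mathbb E(X_TY)=0$.

Now compute this mean under $(\Theta,p)$. For $T=\mathcal S\setminus\{h,k\}$, (A.1) gives

$$
0=(\mathbb E X_T)\,(\theta_h^+-\bar\theta_h^-)\,(\bar\theta_k^+-\theta_k^+).
$$

The first two factors are positive, so $\bar\theta_k^+=\theta_k^+$. For $T=S$, only the classes in $\mathcal C_S\setminus\mathcal C_k$ then contribute, and they lie outside $\mathcal C_h$. Hence

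$$
0=(\theta_h^--\bar\theta_h^-)\,(\theta_k^+-\theta_k^-)\sum_{\alpha\in\mathcal C_S\setminus\mathcal C_k}p_\alpha E_\alpha X_S .
$$

The last two factors are positive, so $\theta_h^-=\bar\theta_h^-$. ∎

**Proof of Theorem 3.1.** For a non-basis item $h$, apply the lemma with $S=\varnothing$ and an item $k\neq h$ such that $\mathcal C_h\subseteq\mathcal C_k$.

Next let $h$ be differentiable through sets $S^\pm$ on which the lower levels are already known to agree. Choose $\alpha\in\mathcal C_{S^-}\setminus\mathcal C_{S^+}$ and $k\in S^+$ with $\alpha\notin\mathcal C_k$. Then $k\notin S^-$ and

$$
\alpha\in\mathcal C_{S^-}\setminus\mathcal C_k\subseteq\mathcal C_{S^-}\setminus\mathcal C_{S^+}\subseteq\mathcal A\setminus\mathcal C_h,
$$

so the lemma applies with $S=S^-$. Under (C2), it follows that $\theta^-=\bar\theta^-$.

For $T=\mathcal S\setminus\{j\}$, (A.1) now gives $\theta_j^+=\mathbb E(X_TR_j)/\mathbb E X_T=\bar\theta_j^+$. Finally, $Z_j=(R_j-\theta_j^-)/(\theta_j^+-\theta_j^-)$ has conditional mean $\Gamma_{j,\alpha}$ under both parameter sets. Therefore

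$$
\nu_z=\mathbb E\Big[\prod_{j:z_j=1}Z_j\prod_{j:z_j=0}(1-Z_j)\Big]=\bar\nu_z .\qquad∎
$$

**Proof of Corollary 3.1.** In the DINA model, the profile with every attribute gives (C0). Any other profile lacks an attribute and so is incapable of at least three items, which gives (C1′). Complementing all responses and profiles turns the DINO model into the DINA model with the same $Q$, a duality noted in [2]. ∎

### Section B: Proof of the Main Result in Section 4

**Proof of Theorem 4.1.** For each class $\alpha$, put

$$
f_\alpha=\prod_{j\in S_1:\ \alpha\notin\mathcal C_j}(\theta_j^+-R_j).
$$

By (2.1), $E_\beta f_\alpha\ne0$ exactly when $\beta\preceq_{S_1}\alpha$. List the classes in a linear extension of this partial order. The matrix $(E_\beta f_\alpha)$ is then triangular with nonzero diagonal. Inverting it gives functions $u_\alpha$ of the responses in $S_1$ with $E_\beta u_\alpha=I(\beta=\alpha)$.

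The same construction for $S_2$ and $\bar\Theta$ gives functions $v_\gamma$ of the responses in $S_2$ with $\bar E_\beta v_\gamma=I(\beta=\gamma)$.

Put $w_{\alpha\gamma}=E_\alpha v_\gamma$, and say that $\alpha$ is *linked* to $\gamma$ if $w_{\alpha\gamma}\ne0$. For any function $G$ of the responses outside $S_2$, applying (2.2) to $v_\gamma G$ gives

$$
\sum_\beta p_\beta\,w_{\beta\gamma}\,E_\beta G=\bar p_\gamma\,\bar E_\gamma G.\tag{B.1}
$$

Take $G=u_\alpha$ and sum over $\gamma$. This gives $p_\alpha\sum_\gamma w_{\alpha\gamma}=\mathbb E u_\alpha=p_\alpha$. So each row of $w$ sums to one, and every $\alpha$ is linked to some $\gamma$.

**Step 1.** *If $\alpha$ is linked to $\gamma$, then*

$$
\theta_{j,\alpha}=\bar\theta_{j,\gamma}\quad\text{for all } j\in S_3,\text{ and for all } j\in S_1\text{ with }\alpha\in\mathcal C_j.\tag{B.2}
$$

For $j\in S_3$, take $G=u_\alpha\,(R_j-\bar\theta_{j,\gamma})$. Then (B.1) reads $p_\alpha w_{\alpha\gamma}(\theta_{j,\alpha}-\bar\theta_{j,\gamma})=0$, as required.

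Consequently, all classes linked to $\gamma$ have the same parameters on $S_3$, and hence the same column in $\Gamma^{S_3}$. By (C4′), none of them lies strictly below $\alpha$ in $\preceq_{S_1}$.

Now let $j\in S_1$ with $\alpha\in\mathcal C_j$. Since $f_\alpha$ does not involve $R_j$, taking $G=f_\alpha\,(R_j-\bar\theta_{j,\gamma})$ makes the right side of (B.1) zero. On the left only $\beta=\alpha$ survives, giving $p_\alpha w_{\alpha\gamma}(E_\alpha f_\alpha)(\theta_{j,\alpha}-\bar\theta_{j,\gamma})=0$. This proves (B.2).

**Step 2.** *The matrix $w$ is the identity.*

Given $j\in S_1\cup S_3$, choose $\alpha\in\mathcal C_j$ and a class $\gamma$ to which it is linked. By (B.2), $\theta_j^+=\bar\theta_{j,\gamma}\le\bar\theta_j^+$. Exchanging the two parameter sets gives the reverse inequality. So $\theta_j^+=\bar\theta_j^+$ on $S_1\cup S_3$.

For any linked pair, (B.2) and (2.1) now show that $\alpha\preceq_{S_1}\gamma$ and that $\alpha$ and $\gamma$ have the same column in $\Gamma^{S_3}$. By (C4′), $\alpha=\gamma$. Thus $w$ is diagonal, and its rows sum to one.

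**Step 3.** *The parameters agree.*

Equation (B.1) has become $p_\alpha E_\alpha G=\bar p_\alpha\bar E_\alpha G$. Taking $G=1$ gives $p=\bar p$. Taking $G=R_j$ gives $\theta_{j,\alpha}=\bar\theta_{j,\alpha}$ for $j\notin S_2$.

In particular, $\bar E_\beta u_\alpha=I(\beta=\alpha)$. For $j\in S_2$, applying (2.2) to $u_\alpha R_j$ therefore gives $p_\alpha\theta_{j,\alpha}=\bar p_\alpha\bar\theta_{j,\alpha}$. Hence $\Theta=\bar\Theta$. ∎

### Section C: Proof of the Result in Section 5

**Proof of Proposition 5.1.** For a given $\alpha$, Step 1 of Section B uses (C4′) only for the classes below $\alpha$. It therefore applies to the class that the hypothesis supplies for $j\in S_1$, and it gives $\theta_j^+\le\bar\theta_j^+$. Exchanging the parameter sets, and also $S_1$ with $S_2$, shows that $\theta_j^+=\bar\theta_j^+$ on $S_1\cup S_2$. Thus $\bar E_\beta f_\alpha$ also vanishes unless $\beta\preceq_{S_1}\alpha$.

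We now use induction along the common order. Suppose that the proportions and item parameters agree for all classes strictly below $\alpha$. Cancelling those classes in (2.2) gives

$$
p_\alpha E_\alpha(f_\alpha G)=\bar p_\alpha\bar E_\alpha(f_\alpha G)
$$

for every function $G$ of the responses outside $S_1$. Both sides are positive for $G=1$. Comparing with $G=R_j$ gives $\theta_{j,\alpha}=\bar\theta_{j,\alpha}$ for $j\notin S_1$. The same argument with $S_2$ covers the remaining items, and $G=1$ then gives $p_\alpha=\bar p_\alpha$. ∎

### Section D: Construction of the Counterexamples

Let $L,M,U$ be the Bernoulli laws with means $1/4,1/2,3/4$, so that $2M=L+U$. Juxtaposition denotes the product of measures. We use four types of items, with the following (incapable, capable) laws.

| Type | First parameter set | Second parameter set |
|---|---|---|
| a | $(L,U)$ | $(M,U)$ |
| b | $(M,U)$ | $(L,U)$ |
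| c | $(L,M)$ | $(L,U)$ |
| d | $(L,U)$ | $(L,U)$ |

Under either parameter set, the product laws indexed by capability patterns $z\in\{0,1\}^J$ form a basis of the signed measures on $\{0,1\}^J$. So every such measure has a *first* and a *second expansion*.

Suppose that both expansions of a measure are positive on a set $\mathcal Z$ of patterns and zero elsewhere. After normalization, that measure is a common response distribution for the design whose columns are $\mathcal Z$. If a type c item is present, $\theta^+$ is then not identifiable.

A *pair* is an item of type a followed by one of type b. On a pair, define the following measures, with the first expansion written before the second:

$$
\begin{aligned}
\mu&=LM+3\,UM+LU=ML+UL+3\,MU,\\
\sigma&=2\,UM=UL+UU,\\
\tau&=UU-2\,UM=-UL .
\end{aligned}
$$

In both expansions, $\mu$ is positive on $00,10,01$ and zero on $11$. The coefficient of $11$ is zero in the first expansion of $\sigma$ and in the second expansion of $\tau$. Also, $\sigma+\tau=UU$.

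On an item of type a followed by one of type c, define

$$
\kappa=LL+LM+3\,UM=3\,ML+MU+UU .
$$

Both expansions of $\kappa$ are positive on $00,01,11$ and zero on $10$. All these identities follow from $2M=L+U$.

**Proof of Proposition 3.1(a).** Let items 1–5 have types a, b, a, b, c. Put $\mu'=\mu+\tau/2$ and $\mu''=\mu+\sigma/2$. The first expansion of $\mu'$ and the second of $\mu''$ are positive on all four patterns. Their other expansions are positive on $00,10,01$ and zero on $11$.

Define $\pi_1=\mu'\mu'M+\mu''\mu''U+2\mu\mu L$. Then

$$
\begin{aligned}
\pi_1&=(\mu'\mu'+2\mu''\mu'')\,M+(2\mu\mu-\mu''\mu'')\,L\\
&=(\tfrac12\mu'\mu'+\mu''\mu'')\,U+(\tfrac12\mu'\mu'+2\mu\mu)\,L .
\end{aligned}
$$

In the first expansion, $\mu''\le\frac43\mu$ coefficientwise, and $(4/3)^2<2$. So both expansions of $\pi_1$ are nonnegative. Both are positive exactly on the patterns with $z_5=1$ or $z_1z_2=z_3z_4=0$.

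With subscripts on the right indicating items, also put

$$
\pi_0=\mu_{12}\,\mu_{34}\,L_5,\quad \pi_2=U_1U_2U_3U_4L_5,\quad \pi_3=\kappa_{15}\,U_2\,\mu_{34},\quad \pi_4=\kappa_{35}\,\mu_{12}\,U_4 .
$$

Each of these has two nonnegative expansions with the same support.

For $g=1,\dots,4$, add three marker items $t_g,t_g',t_g''$ of type d. Multiply each $\pi_g$, $0\le g\le4$, by $U$ on its own markers (there are none for $g=0$) and by $L$ on all other markers. Sum over $g$. Finally, multiply by $LLL+UUU$ on three further type d items $s,s',s''$. The two expansions of the result are nonnegative and have the same support, which includes the zero pattern.

Condition (C1) holds as follows, and in each case some class is capable of both sets.

- For a type d item, use its two copies.
- For items 1–4, use $\{t_2\}$ and $\{t_2'\}$.
- For item 5, use $\{t_1,1,2\}$ and $\{t_1',3,4\}$.

For (C2), all type d items are non-basis. The others are added in the order below, with $S^+=S^-\cup\{k\}$.

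| Item | 5 | 1 | 3 | 2 | 4 |
|---|---|---|---|---|---|
| $S^-$ | $\{t_2\}$ | $\{t_3\}$ | $\{t_4\}$ | $\{t_4,1\}$ | $\{t_3,3\}$ |
| $k$ | $s$ | $5$ | $5$ | $s$ | $s$ |

In each column, the supports of $\pi_2$, $\kappa$ and $\mu$ show that $\mathcal C_{S^-}\setminus\mathcal C_k$ is nonempty and contains no class capable of the added item. ∎

**Proof of Proposition 3.1(b).** Take seven pairs indexed by $\mathbb Z_7$, and one item $*$ of type c.

*The design.* Let $D=\{1,2,4\}$, and call the fourteen triples $i+D$ and $i-D$ *lines*. They are the lines of two Fano planes. The differences within a line are $\pm1,\pm2,\pm3$, while each other triple in $\{0\}\cup D$ repeats a difference up to sign. So each set $\{i\}\cup(i\pm D)$ contains exactly one line. Its complement is the line $i\mp D$.

Let $\mathcal F$ consist of $\mathbb Z_7$, these fourteen four-element sets, and all sets of size at most three that are not lines. Each line lies in only one member other than $\mathbb Z_7$, so $\mathcal F$ is closed under intersection. Write $\operatorname{cl}(A)$ for the smallest member containing $A$. Call the three members that contain $D$ or $-D$ *critical*.

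For a pattern $z$, let $x(z)$ be the set of pairs on which $z$ equals $11$. Define

$$
\mathcal Z=\{z:\ x(z)\in\mathcal F,\ \text{and } z_*=1\text{ if }x(z)\text{ is critical}\}.
$$

This set contains the all-zero and all-one patterns and is closed under coordinatewise minimum.

Introduce an attribute for each $z\in\mathcal Z\setminus\{\mathbf 1\}$, required by the items $j$ with $z_j=0$. The DINA column of a profile is the minimum of the patterns whose attributes it lacks. So the columns of this saturated DINA model are exactly $\mathcal Z$.

Condition (C1) holds. For an item in pair $i$, use the items of the pairs in $i+D$ and those of the pairs in $i-D$. For item $*$, use the same sets with $i=0$.

*The common distribution.* For each $x\in\mathcal F$ we construct a signed measure $\rho_x$ with the following property.

(P) Both expansions of $\rho_x$ are supported on $\{z\in\mathcal Z:x(z)\subseteq x\}$ and are positive on $\{z\in\mathcal Z:x(z)=x\}$.

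Write $\mu^A$ for a factor $\mu$ on each pair in $A$, and similarly for the other measures. For noncritical $x$, take $\rho_x=(UU)^x\mu^{x^c}(L+M)$.

For critical $x$, and $y\in\mathcal F$ with $y\subseteq x$, put

$$
\pi_{x,y}=\sum_{A:\ \operatorname{cl}(A)=y}\tau^A\,\sigma^{x\setminus A}\,\mu^{x^c}.
$$

Since $\sigma+\tau=UU$,

$$
\sum_{y'\in\mathcal F,\ y'\subseteq y}\pi_{x,y'}=(UU)^y\,\sigma^{x\setminus y}\,\mu^{x^c}.
$$

The first expansion of the right side is supported on patterns with $x(z)=y$. By induction on $|y|$, the first expansion of $\pi_{x,x}$ equals $(UU)^x\mu^{x^c}$ plus terms with $x(z)\in\mathcal F$ and $x(z)\subsetneq x$.

In the second expansion of $\pi_{x,x}$, the term indexed by $A$ involves only patterns with $x(z)\subseteq x\setminus A$. There are two cases.

- If $|x|=4$, then $A$ contains the line in $x$, so $|x\setminus A|\le1$.
- If $x=\mathbb Z_7$, then $|A|\ge4$ and $A$ is not the complement of a line.

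In both cases, every subset of $x\setminus A$ is a noncritical member of $\mathcal F$.

Define $\pi'_{x,x}$ by exchanging $\sigma$ and $\tau$. It has the same properties with the two expansions exchanged. Therefore $\rho_x=\pi_{x,x}M+\pi'_{x,x}U$ satisfies (P).

By (P), for small $\varepsilon>0$ both expansions of $\sum_{x\in\mathcal F}\varepsilon^{|x|}\rho_x$ are positive on $\mathcal Z$ and zero elsewhere. Normalize, and divide each coefficient equally among the profiles with that column. This gives two parameter sets with the same response distribution, one with $\theta_*^+=1/2$ and the other with $\bar\theta_*^+=3/4$. ∎
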